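\documentclass[10pt,onecolumn]{IEEEtran}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\allowdisplaybreaks

\newcommand{\defn}{\triangleq}
\newcommand{\mcf}[1]{\mathcal{#1}}
\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\ip}[2]{\left\langle #1 , #2 \right\rangle}
\newcommand{\proj}[1]{| #1 \rangle\langle #1 |}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem{define}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Tilted ensemble norms: \\
Strong converses for all bipartite unitary gates and Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A unitary gate shared by two parties is a two-way quantum channel. Its entangling capacity, its forward classical and quantum capacities, and the trade-offs among them were determined by Bennett, Harrow, Leung and Smolin and by Harrow, with weak converses only. This paper proves the exponential strong converse for all of these capacities, for every finite-dimensional gate and every finite-dimensional interaction Hamiltonian. Protocols may be fully adaptive and may use local memories of any size. At any fixed success probability, $n$ uses of the gate can exceed the capacity bound by at most $O(\sqrt n)$, with explicit constants. The proof follows a norm on ensembles of bipartite vectors through the protocol. Uniformly in the size of the memories, one gate increases the logarithm of this norm by at most a multiple of the capacity plus a second-order remainder. As a by-product, the R\'enyi entangling rates of a Hamiltonian at orders just below one exceed its von Neumann entangling rate by at most an amount linear in the distance to order one.
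\end{abstract}

\section{Introduction}

Suppose that Alice and Bob each feed a quantum system into a unitary gate $U$, and each receive a system back. By alternating the gate with local operations, they can create entanglement and send messages. Bennett, Harrow, Leung and Smolin~\cite{BHLS} studied this model as a quantum counterpart of Shannon's two-way channel. They found its entangling capacity and its entanglement-assisted forward classical capacity. Harrow~\cite{Harrow} then found the entire trade-off between forward communication and entanglement, which includes the unassisted classical and quantum capacities.

The converses in these papers add up the entropy changes caused by successive gates. They show that the error cannot vanish above capacity, but they leave open whether a higher rate becomes possible once a constant error is tolerated. To our knowledge this strong converse question has remained unanswered for general gates. Two features make it difficult. First, a protocol is a sequential circuit, so it does not act through a tensor power of a fixed channel. Second, the capacity formulas are suprema over memories of unbounded dimension. Any estimate that compares a R\'enyi quantity with an entropy must therefore be independent of that dimension.

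We prove the strong converse for the whole trade-off region. The main step is a bound on the growth, under one gate, of a norm that measures correlation and entanglement together (Theorem~\ref{thm:growth}). Its first-order term is exactly the capacity. Its second-order term is proportional to a measure of the nonlocality of the gate, so the bound survives the limit of continuous time. Iterating it gives a finite-length converse (Theorem~\ref{thm:main}), from which the strong converses follow (Corollaries~\ref{cor:sqrt}--\ref{cor:ham}).

Section~\ref{sec:background} reviews the capacity formulas and earlier converse methods. Section~\ref{sec:preview} defines the protocols, previews the results, and applies them to the Ising interaction. Sections~\ref{sec:tilt} and~\ref{sec:bounds} construct the norm and establish its basic bounds. Section~\ref{sec:growth} proves the growth theorem and section~\ref{sec:converses} derives the converses. Section~\ref{sec:conclusion} lists what remains open.

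\subsection{A note on notation}

Logarithms are natural, all Hilbert spaces are finite dimensional, and $S$ is the von Neumann entropy. Inner products are linear in the second argument. For $\omega\ge 0$ and $r>0$ we write $\norm{\omega}_r=(\Tr\omega^r)^{1/r}$, while $\norm{\cdot}$ is the vector or operator norm. Complex powers $\omega^z$ are taken on the support of $\omega$ and vanish on its kernel. Thus $\omega^z$ is entire in $z$, and $\omega^0$ is the support projector. The maximally entangled unit vector of Schmidt rank $K$ is $\Phi_K$.

An \emph{ensemble} is a finite family $\psi=(\psi_x)_x$ of vectors in $\mcf{H}_A\otimes\mcf{H}_B$. Here $\mcf{H}_A$ and $\mcf{H}_B$ comprise everything held by Alice and by Bob. We regard $\psi$ as a vector in the direct sum over $x$, so that $\ip{\eta}{\psi}=\sum_x\ip{\eta_x}{\psi_x}$. To an ensemble $\zeta$ of unit norm we associate
\begin{equation}\label{eq:marginals}
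p_x=\norm{\zeta_x}^2,\qquad
\tau_x=\frac{1}{p_x}\Tr_B\proj{\zeta_x},\qquad
\sigma=\sum_x\Tr_A\proj{\zeta_x},
\end{equation}
where $\tau_x$ is any fixed state if $p_x=0$. Its average entanglement and its Holevo information are
\[
\mcf{E}(\zeta)=\sum_xp_xS(\tau_x),\qquad \chi(\zeta)=S(\sigma)-\mcf{E}(\zeta).
\]

A \emph{gate} $U$ is an isometry between two bipartite spaces. It acts on each vector of an ensemble, and as the identity on all memories. For a bipartite operator $T$ put
\[
\norm{T}_\otimes\defn\inf\Big\{\sum_k\norm{A_k}\norm{B_k}:T=\sum_kA_k\otimes B_k\Big\},
\qquad
\kappa(U)\defn\norm{U}_\otimes-1\ge 0 .
\]
If $U$ is unitary and one of its two factors has dimension $d$, expanding that factor in the Weyl basis gives $\kappa(U)\le d^2-1$.

\section{Background}\label{sec:background}

\subsection{Capacities of bipartite interactions}\label{sec:capacities}

For $a,b\in[0,1]$ define
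\begin{equation}\label{eq:h}
G(\zeta)\defn a\chi(\zeta)+b\,\mcf{E}(\zeta),\qquad
h_{a,b}(U)\defn\sup_\zeta\,\big[G(U\zeta)-G(\zeta)\big].
\end{equation}
The supremum is over unit ensembles with any number of labels and with memories of any dimension. The following facts are known for a unitary gate $U$.
\begin{enumerate}
\item The entangling capacity is $h_{0,1}(U)$, with or without free two-way classical communication~\cite{BHLS}. See also~\cite{LHL}.
\item The entanglement-assisted forward classical capacity is $h_{1,0}(U)$~\cite{BHLS}.
\item Suppose that the protocol must have net entanglement yield $E$ per use, where a negative $E$ means consumption. Then the forward classical capacity is the supremum of $\chi(U\zeta)-\chi(\zeta)$ subject to $\mcf{E}(U\zeta)-\mcf{E}(\zeta)\ge E$, and this supremum is concave in $E$~\cite{Harrow}. Equivalently, the capacity region is the part with $C\ge0$ of
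\[
\mcf{R}(U)\defn\{(C,E): aC+bE\le h_{a,b}(U)\text{ for all }a,b\in[0,1]\}.
\]
\item Forward quantum communication at rate $Q\ge0$ with net yield $E$ is achievable exactly when $(2Q,E-Q)\in\mcf{R}(U)$~\cite{Harrow}.
\end{enumerate}
The capacities of a Hamiltonian $H$ are the limits, as $\theta\downarrow0$, of those of $e^{-i\theta H}$ divided by $\theta$~\cite{BHLS}. We use these results only to identify our thresholds as capacities. None of our inequalities depends on them.

\subsection{Strong converses and R\'enyi quantities}

The known strong converse rates for general interactions come from relaxations that need not equal the capacity. B\"auml, Das and Wilde~\cite{BDW} bound entanglement generation by the bidirectional max-Rains information. Ding et al.~\cite{Ding} give semidefinite programming bounds on forward classical communication. In many-body theory, the small incremental entangling theorem~\cite{VMV} bounds the von Neumann entangling rate independently of the memories. Kim et al.~\cite{Kim} extend it to R\'enyi orders $\alpha\ge\frac12$. Their bound is a constant $c_\alpha$ times an interaction strength, with $c_1=4/e$, and in general it does not reduce to the entangling capacity at $\alpha=1$.

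For one-way memoryless quantum channels, exponential strong converses were recently proved by Cheng and Tomamichel~\cite{CT} and by Beigi and Tomamichel~\cite{BT}. Gao, Ji and Liu~\cite{GJL} proved one for channel discrimination. These theorems do not cover communication over a bipartite gate.

Our proof follows Arimoto's plan~\cite{Arimoto} of bounding the success probability by a R\'enyi-type quantity. At its two ends, our norm reduces to a sandwiched R\'enyi quantity~\cite{MDS,Beigi} and to the R\'enyi entropy of entanglement. Lemma~\ref{lem:tilt} is a variant of the fixed-point description of optimizers due to Hayashi and Tomamichel~\cite{HT}. Cheng and Tomamichel~\cite{CT} use states tilted by powers of their own marginals to prove continuity at order one. Their argument then repairs the tilted state one tensor factor at a time. We instead compare tilted ensembles across a single gate by means of a bounded analytic function. Complex interpolation was applied to sandwiched divergences by Beigi~\cite{Beigi}, and the idea of differentiating an interpolation estimate is due to Rochberg and Weiss~\cite{RW}.

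\section{Preview of main results}\label{sec:preview}

An \emph{$(M,K,K')$-protocol} for the gates $U_1,\dots,U_n$ runs as follows. Alice receives a message $x$, uniform on $\{1,\dots,M\}$, and the parties share $\Phi_K$. The gates are applied in order. Before, between and after the gates, Alice applies local isometries that may depend on $x$, and Bob applies local isometries. At the end Bob holds a register containing his estimate of $x$, and each party holds an output register of dimension $K'$. Let $\Pi_x=\proj{x}\otimes\proj{\Phi_{K'}}$ act on these three registers. If $\Psi_x$ is the final unit vector for message $x$, the \emph{success probability} is
\[
P=\frac1M\sum_x\norm{\Pi_x\Psi_x}^2 .
\]
General local channels and measurements are included by dilation. Shared randomness can be fixed at its best value. The choice $K'=1$ gives communication under average error, and $M=1$ gives entanglement generation with fidelity $P$. There is no bound on $K$, so maximally entangled catalysts are allowed.

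In the next two statements all the gates equal $U$, and $\kappa=\kappa(U)$.

\smallskip
\subsubsection*{\textbf{Square-root converse}}
For all $a,b\in[0,1]$, every protocol with $P>0$ satisfies
\[
a\ln M+b\ln\frac{K'}{K}\le n\,h_{a,b}(U)+14\sqrt{n\kappa\ln\frac1P}+17\ln\frac1P .
\]

\smallskip
\subsubsection*{\textbf{Exponential strong converse}}
If $a\ln M+b\ln(K'/K)\ge n(h_{a,b}(U)+\Delta)$ with $\Delta>0$, then
\[
P\le\exp\left(-n\min\left\{\frac{\Delta}{34},\frac{\Delta^2}{183\kappa}\right\}\right).
\]

\smallskip
\noindent For $(a,b)=(0,1)$ and $M=1$, both statements allow free two-way classical communication. For $(a,b)=(1,0)$, they allow an arbitrary shared initial state and free quantum communication from Bob to Alice.

\smallskip
\subsubsection*{\textbf{Application example}}
Let $H=Z\otimes Z$ be the Ising interaction of two qubits, for which $\norm{H}_\otimes=1$. Its entangling capacity is~\cite{CLVV}
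\[
\Gamma=\max_{0<\lambda<1}2\sqrt{\lambda(1-\lambda)}\ln\frac{\lambda}{1-\lambda}\approx1.3255\text{ nats}\approx 1.9123\text{ ebits}
\]
per unit time. Suppose that the parties run $H$ for total time $T$, with arbitrary local control and classical communication, and turn $\Phi_K$ into a state of fidelity $P$ with $\Phi_{K'}$. Corollary~\ref{cor:ham} gives
\[
\ln\frac{K'}{K}\le \Gamma T+14\sqrt{T\ln\frac1P}+17\ln\frac1P .
\]
Hence the fidelity is exponentially small at every rate above $\Gamma$.

\section{Weights and tilted ensembles}\label{sec:tilt}

From here on fix $a,b\in[0,1]$ and $0<t\le\frac1{32}$, and put
\[
c\defn a-b,\qquad p\defn\frac{1}{1-2ct}.
\]

\begin{define}\label{def:weight}
The weight of a unit ensemble $\zeta$, with marginals as in~\eqref{eq:marginals}, is the entire operator function
\[
W_\zeta(z)\defn\bigoplus_x\tau_x^{cz}\otimes\sigma^{-az}.
\]
Its derivative at $z=0$ is denoted by $L_\zeta$. The tilted norm of an ensemble $\psi$ is
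\[
N(\psi)\defn\sup_\eta\abs{\ip{\eta}{W_\eta(t)\psi}},
\]
where $\eta$ ranges over the unit ensembles with the same labels and spaces as $\psi$.
\end{define}

The following identities are immediate:
\begin{equation}\label{eq:identities}
W_\zeta(z)W_\zeta(w)=W_\zeta(z+w),\qquad
W_\zeta(z)^\dagger=W_\zeta(\bar z),\qquad
W_\zeta(0)\zeta=\zeta .
\end{equation}
In particular $W_\zeta(iy)\zeta$ has unit norm for real $y$. Moreover
\begin{equation}\label{eq:mean}
\ip{\zeta}{L_\zeta\zeta}=aS(\sigma)-c\,\mcf{E}(\zeta)=G(\zeta).
\end{equation}

The next lemma is the source of all our dimension-free estimates. It assumes no relation between the two ensembles.

\begin{lemma}\label{lem:overlap}
Let $\zeta$ and $\eta$ be unit ensembles with the same labels, in $\mcf{H}_A\otimes\mcf{H}_B$ and $\mcf{H}'_A\otimes\mcf{H}'_B$ respectively. For an operator $T$ from the first ensemble space to the second, put
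\[
F(z)=\ip{\eta}{W_\eta(z)\,T\,W_\zeta(-z)\zeta}.
\]
Then the following hold on the strip $\abs{\re z}\le\frac14$.
\begin{enumerate}
\item If $T=\bigoplus_xA_x\otimes B$ with contractions $A_x$ and $B$, then $\abs{F(z)}\le1$.
\item If $T=U$ is a gate, then $\abs{F(z)}\le1+\kappa(U)$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Part 2) follows from part 1) by expanding $U$ as a sum of products. For part 1), let $p_x,\tau_x,\sigma$ belong to $\zeta$ and let $\tau'_x,\sigma'$ belong to $\eta$. For complex $u,v$ define
\[
X_x=(\tau'_x)^{u}A_x\tau_x^{-u},\qquad Y=(\sigma')^{v}B\sigma^{-v},\qquad
f(u,v)=\sum_x\ip{\eta_x}{(X_x\otimes Y)\zeta_x}.
\]
Let $D\subseteq\mathbb{R}^2$ be the set of points $(u_0,v_0)$ such that $\abs{f(u,v)}\le1$ whenever $(\re u,\re v)=(u_0,v_0)$.

Suppose that $(\re u,\re v)=(0,\frac12)$. Then each $X_x$ is a contraction, and
\[
\sum_x\norm{(I\otimes Y)\zeta_x}^2=\Tr\big[Y\sigma Y^\dagger\big]=\Tr\big[\sigma'B\sigma^0B^\dagger\big]\le1 .
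\]
The Cauchy--Schwarz inequality gives $(0,\frac12)\in D$. Suppose next that $(\re u,\re v)=(\frac12,0)$. Then $Y$ is a contraction, and
\[
\sum_x\norm{(X_x\otimes I)\zeta_x}^2=\sum_xp_x\Tr\big[\tau'_xA_x\tau_x^0A_x^\dagger\big]\le1 .
\]
Hence $(\frac12,0)\in D$.

The complex conjugate of $f(u,v)$ is a function of the same form, evaluated at $(-\bar u,-\bar v)$, with $\zeta$ and $\eta$ exchanged and $A_x,B$ replaced by their adjoints. Therefore $(0,-\frac12)$ and $(-\frac12,0)$ also lie in $D$.

The function $f$ is a finite linear combination of exponentials of real linear forms in $(u,v)$. So it is entire, and it is bounded when $\re u$ and $\re v$ are bounded. For $d_0,d_1\in D$ and $y\in\mathbb{R}^2$, apply the three-lines theorem to $w\mapsto f(d_0+w(d_1-d_0)+iy)$ on $0\le\re w\le1$. This shows that $D$ is convex. Thus $D$ contains every point with $\abs{u_0}+\abs{v_0}\le\frac12$. Finally $F(z)=f(cz,-az)$, and $\abs{c}+a\le2$.
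\end{IEEEproof}

We now show that every ensemble can be written in the form to which Lemma~\ref{lem:overlap} applies.

\begin{lemma}\label{lem:tilt}
Let $\psi$ be a nonzero ensemble and $\rho_x=\Tr_A\proj{\psi_x}$. There is a unit ensemble $\zeta$ such that
\begin{equation}\label{eq:tilt}
\psi=N(\psi)\,W_\zeta(-t)\zeta .
\end{equation}
Furthermore
\begin{equation}\label{eq:variational}
N(\psi)^2=\min_\sigma\sum_x\norm{\sigma^{-at}\rho_x\sigma^{-at}}_p ,
\end{equation}
where $\sigma$ ranges over the states with the same support as $\rho=\sum_x\rho_x$.
\end{lemma}
\begin{IEEEproof}
Labels with $\psi_x=0$ receive $\zeta_x=0$ and are omitted below. We construct $\zeta$ with Bob's space restricted to the support of $\rho$. Write $\omega_x=\sigma^{-at}\rho_x\sigma^{-at}$ and $\Lambda(\sigma)=\sum_x\norm{\omega_x}_p$. We first find a minimizer $\sigma$ of $\Lambda$ that satisfies
\begin{equation}\label{eq:fixed}
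\sum_x\norm{\omega_x}_p^{1-p}\omega_x^p=\Lambda(\sigma)\,\sigma .
\end{equation}

If $a=0$, then $\omega_x$ and $\Lambda$ do not depend on $\sigma$, and~\eqref{eq:fixed} defines $\sigma$. Suppose that $a>0$. We have
\[
\Lambda(\sigma)\ge\norm{\sigma^{-at}\rho\,\sigma^{-at}}\ge\lambda_{\min}(\rho)\lambda_{\min}(\sigma)^{-2at},
\]
so $\Lambda$ attains its minimum at some $\sigma>0$. For invertible $g$ put
\[
J(g)=\norm{(gg^\dagger)^{-1}}_{1/(2at)}\sum_x\norm{g\rho_xg^\dagger}_p .
\]
The value of $J$ is unchanged when $g$ is rescaled or multiplied on the left by a unitary. Also $J(\tilde\sigma^{-at})=\Lambda(\tilde\sigma)$ for every state $\tilde\sigma>0$. By polar decomposition, $g=\sigma^{-at}$ minimizes $J$.

For nonzero $\omega\ge0$, Hermitian $X$ and $r>0$,
\[
\frac{d}{d\epsilon}\Big|_{\epsilon=0}\norm{(I+\epsilon X)\omega(I+\epsilon X)}_r=2\norm{\omega}_r^{1-r}\Tr[X\omega^r].
\]
This holds also for singular $\omega$, because the nonzero eigenvalues involved are those of $\omega^{1/2}(I+\epsilon X)^2\omega^{1/2}$, which is positive definite on the support of $\omega$. Differentiating $J((I+\epsilon X)\sigma^{-at})$ at $\epsilon=0$ therefore gives
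\[
-2\Lambda(\sigma)\Tr[X\sigma]+2\sum_x\norm{\omega_x}_p^{1-p}\Tr[X\omega_x^p]=0
\]
for all Hermitian $X$. This is~\eqref{eq:fixed}.

Now let $\Lambda=\Lambda(\sigma)$, and define
\[
\varphi_x=(I\otimes\sigma^{-at})\psi_x,\qquad
\nu_x=\Tr_B\proj{\varphi_x},\qquad
\tau_x=\frac{\nu_x^p}{\Tr\nu_x^p},\qquad
\zeta_x=\Lambda^{-1/2}(\tau_x^{ct}\otimes I)\varphi_x .
\]
The squared Schmidt coefficients $\mu_j$ of $\varphi_x$ are the nonzero eigenvalues of both $\nu_x$ and $\omega_x$. Since $1+2ctp=p$, the vector $\zeta_x$ has the same Schmidt vectors as $\varphi_x$, with squared coefficients $\Lambda^{-1}\norm{\omega_x}_p^{1-p}\mu_j^p$. Hence $\zeta$ has unit norm and its conditional states on Alice's side are the $\tau_x$. By~\eqref{eq:fixed}, its average state on Bob's side is $\sigma$. It follows that $\psi=\Lambda^{1/2}W_\zeta(-t)\zeta$.

It remains to show that $N(\psi)=\Lambda^{1/2}$. Lemma~\ref{lem:overlap} with $T=I$ gives $\abs{\ip{\eta}{W_\eta(t)\psi}}\le\Lambda^{1/2}$ for every unit ensemble $\eta$ in the original spaces. By~\eqref{eq:identities}, equality holds for $\eta=\zeta$.
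\end{IEEEproof}

\section{Tilted norm bounds}\label{sec:bounds}

This section controls $N$ at the start of a protocol, under the free operations, and at the end of a protocol.

\begin{lemma}\label{lem:start}
Let $\psi_x=M^{-1/2}\phi$ for $x=1,\dots,M$, where $\phi$ is a unit vector. If $\phi=\Phi_K$, then $N(\psi)\le K^{bt}$. If $b=0$, then $N(\psi)\le1$ for every $\phi$.
\end{lemma}
\begin{IEEEproof}
Take $\sigma=\rho=\Tr_A\proj{\phi}$ in~\eqref{eq:variational} to get $N(\psi)^2\le\norm{\rho^{1-2at}}_p$. If $\rho=I/K$, the right side equals $K^{2at-1+1/p}=K^{2bt}$. If $b=0$, then $p(1-2at)=1$ and the right side equals one.
\end{IEEEproof}

\begin{lemma}\label{lem:free}
The tilted norm has the following properties.
\begin{enumerate}
\item It does not increase under $\bigoplus_xA_x\otimes B$, for isometries $A_x$ and $B$.
\item Let $(a,b)=(0,1)$ and let $\psi$ have one label. If $\{E_y\}$ are Kraus operators acting on one party, with $\sum_yE_y^\dagger E_y=I$, then $\sum_yN(E_y\psi)^2\le N(\psi)^2$.
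\item Let $(a,b)=(1,0)$. Then $N$ does not increase when a register is moved from Bob to Alice.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
\begin{enumerate}
\item Substitute~\eqref{eq:tilt} into Definition~\ref{def:weight} and apply Lemma~\ref{lem:overlap}.
\item Here $p<1$, and $N(\psi)^2=\norm{\rho}_p$ where $\rho$ is either marginal of $\psi$. Use the marginal of the party who does not act. It is the sum of that party's marginals of the vectors $E_y\psi$. The claim follows because $\norm{\cdot}_p$ is concave and homogeneous on positive operators when $p<1$. This is the usual argument for entanglement monotones~\cite{Vidal}.
\item Here $p>1$ and $t=\frac{p-1}{2p}$. The move applies a partial trace to every $\rho_x$. The data processing inequality for the sandwiched R\'enyi divergence~\cite[Theorem~6]{Beigi} says that $\norm{\sigma^{-t}\rho_x\sigma^{-t}}_p$ does not increase when the same channel is applied to $\rho_x$ and $\sigma$. Apply it to the minimizer in~\eqref{eq:variational}.
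\end{enumerate}
\end{IEEEproof}

\begin{lemma}\label{lem:end}
Let $\psi=(\psi_x)_{x=1}^M$ satisfy $\norm{\psi_x}^2\le1/M$ for all $x$. Put $P=\sum_x\norm{\Pi_x\psi_x}^2$, with $\Pi_x$ as in section~\ref{sec:preview}. Then
\[
N(\psi)^2\ge P^{1+2at}M^{2at}(K')^{2bt}.
\]
\end{lemma}
\begin{IEEEproof}
Assume $P>0$, and define a unit ensemble by $\eta_x=P^{-1/2}\Pi_x\psi_x$. Then
\[
\eta_x=\sqrt{p_x}\;|x\rangle\otimes\Phi_{K'}\otimes\gamma_x,\qquad p_x\le\frac{1}{MP},
\]
where $\gamma_x$ is a unit vector on the remaining registers. Let $\lambda_{xj}\le 1$ be its nonzero squared Schmidt coefficients.

Bob's average state for $\eta$ is block diagonal in his estimate register. Hence, whenever $p_x>0$, the weight $W_\eta(t)$ multiplies the part of $\eta_x$ that belongs to $\lambda_{xj}$ by
\[
\Big(\frac{\lambda_{xj}}{K'}\Big)^{ct}\Big(\frac{p_x\lambda_{xj}}{K'}\Big)^{-at}
=p_x^{-at}\Big(\frac{K'}{\lambda_{xj}}\Big)^{bt}\ge(MP)^{at}(K')^{bt}.
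\]
In particular $W_\eta(t)\eta$ lies in the range of $\bigoplus_x\Pi_x$. Since $W_\eta(t)$ is Hermitian,
\[
N(\psi)\ge\abs{\ip{W_\eta(t)\eta}{\psi}}=\sqrt P\,\ip{W_\eta(t)\eta}{\eta}\ge\sqrt P\,(MP)^{at}(K')^{bt}.
\]
\end{IEEEproof}

\section{Growth under one gate}\label{sec:growth}

We will use Carath\'eodory's coefficient inequality in the following form. If $F(z)=\sum_kF^{[k]}z^k$ is analytic and satisfies $\re F\le m$ on the disc $\abs{z}<\frac14$, then
\begin{equation}\label{eq:cara}
\big|F^{[k]}\big|\le2\big(m-\re F(0)\big)4^k\qquad\text{for all }k\ge1 .
\end{equation}

\begin{theorem}\label{thm:growth}
\textbf{(One-gate growth theorem)}
For every gate $U$ and every ensemble $\psi$, with memories of any dimension,
\[
N(U\psi)\le\big(1+t\,h_{a,b}(U)+86\,\kappa(U)\,t^2\big)N(\psi).
\]
\end{theorem}
\begin{IEEEproof}
Write $h=h_{a,b}(U)$ and $\kappa=\kappa(U)$. Assume $\psi\ne0$, take $\zeta$ from Lemma~\ref{lem:tilt}, and put $\xi=U\zeta$. Let $\eta$ be any unit ensemble in the output spaces, and put $\delta=\norm{\eta-\xi}$. Consider the three entire functions
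\begin{align*}
F(z)&=\ip{\eta}{W_\eta(z)\,U\,W_\zeta(-z)\zeta},\\
F_1(z)&=\ip{\eta}{W_\eta(z)\,W_\xi(-z)\xi},\\
F_2(z)&=\ip{\xi}{W_\xi(z)\,U\,W_\zeta(-z)\zeta}.
\end{align*}
By~\eqref{eq:tilt}, $N(U\psi)=N(\psi)\sup_\eta\abs{F(t)}$. Multiplying $\eta$ by a phase does not change $W_\eta$. It therefore suffices to prove, for every $\eta$, that
\begin{equation}\label{eq:goal}
\re F(t)\le1+th+86\kappa t^2 .
\end{equation}

On the disc $\abs z<\frac14$, Lemma~\ref{lem:overlap} bounds $\abs F$ and $\abs{F_2}$ by $1+\kappa$, and it bounds $\abs{F_1}$ by $1$. At the origin,
\[
\re F(0)=\re F_1(0)=\re\ip{\eta}{\xi}=1-\frac{\delta^2}{2},\qquad F_2(0)=1 .
\]
Thus~\eqref{eq:cara} gives, for all $k\ge1$,
\begin{equation}\label{eq:coefficients}
\big|F^{[k]}\big|\le(2\kappa+\delta^2)4^k,\qquad
\big|F_1^{[k]}\big|\le\delta^24^k,\qquad
\big|F_2^{[k]}\big|\le2\kappa\,4^k .
\end{equation}

The linear coefficient of $F$ needs a sharper bound. Define the vector
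\[
V\defn L_\xi\xi-UL_\zeta\zeta .
\]
By~\eqref{eq:identities},
\[
F^{[1]}=\ip{\eta}{L_\eta\xi}-\ip{\eta}{UL_\zeta\zeta},\qquad
F_1^{[1]}=\ip{\eta}{L_\eta\xi}-\ip{\eta}{L_\xi\xi}.
\]
Consequently
\begin{equation}\label{eq:split}
F^{[1]}=F_1^{[1]}+\ip{\xi}{V}+\ip{\eta-\xi}{V}.
\end{equation}
Since $U$ is an isometry, \eqref{eq:mean} and~\eqref{eq:h} give
\begin{equation}\label{eq:drift}
F_2^{[1]}=\ip{\xi}{V}=G(U\zeta)-G(\zeta)\le h .
\end{equation}

Next we bound $\norm V$. For real $y$, the number $F_2(iy)$ is the inner product of the unit vectors $W_\xi(-iy)\xi$ and $UW_\zeta(-iy)\zeta$. Their difference is $-iyV+O(y^2)$ as $y\to0$. Hence
\[
2-2\re F_2(iy)=y^2\norm V^2+O(\abs y^3).
\]
Comparing the coefficients of $y^2$ and using~\eqref{eq:coefficients}, we obtain
\begin{equation}\label{eq:variance}
\norm V^2=2\re F_2^{[2]}\le64\kappa .
\end{equation}
Combining~\eqref{eq:coefficients}--\eqref{eq:variance} yields
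\[
\re F^{[1]}\le h+8\sqrt\kappa\,\delta+4\delta^2 .
\]

For $t\le\frac1{32}$ we have $\sum_{k\ge2}(4t)^k\le19t^2$ and $4t+19t^2\le\frac16$. Summing the power series of $F$ now gives
\begin{align*}
\re F(t)
&\le1-\frac{\delta^2}{2}+t\big(h+8\sqrt\kappa\,\delta+4\delta^2\big)+19t^2(2\kappa+\delta^2)\\
&\le1+th+38\kappa t^2+\Big(8t\sqrt\kappa\,\delta-\frac{\delta^2}{3}\Big)\\
&\le1+th+38\kappa t^2+48\kappa t^2,
\end{align*}
where the last step maximizes over $\delta$. This proves~\eqref{eq:goal}.
\end{IEEEproof}

\section{Strong converses}\label{sec:converses}

\begin{theorem}\label{thm:main}
Let $a,b\in[0,1]$ and $0<s\le\frac1{16}$. Every $(M,K,K')$-protocol for the gates $U_1,\dots,U_n$ satisfies
\begin{equation}\label{eq:main}
P^{1+as}\le\exp\left(-s\Big[a\ln M+b\ln\frac{K'}{K}-\sum_{i=1}^nh_{a,b}(U_i)\Big]+43s^2\sum_{i=1}^n\kappa(U_i)\right).
\end{equation}
The inequality remains true in each of the following extended models.
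\begin{enumerate}
\item $(a,b)=(0,1)$, $M=1$, and the local operations are replaced by arbitrary finite protocols of local operations and two-way classical communication.
\item $(a,b)=(1,0)$, the initial state is any state independent of the message, and Bob may send quantum registers to Alice at any time.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
Put $t=s/2$. At each stage of the protocol, consider the ensemble whose $x$th vector is $M^{-1/2}$ times the current unit vector for message $x$. Initially $N^2\le K^{bs}$ by Lemma~\ref{lem:start}. The local isometries do not increase $N$, by Lemma~\ref{lem:free}. By Theorem~\ref{thm:growth} and the inequality $1+u\le e^u$, the $i$th gate multiplies $N^2$ by at most
\begin{equation}\label{eq:factor}
\exp\big(s\,h_{a,b}(U_i)+43s^2\kappa(U_i)\big).
\end{equation}
At the end $N^2\ge P^{1+as}M^{as}(K')^{bs}$ by Lemma~\ref{lem:end}. Together these give~\eqref{eq:main}.

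In model 1), refine every local instrument into its individual Kraus operators. The state at each stage is then $\sum_f\proj{\psi^{(f)}}$, where $f$ lists the Kraus operators applied so far. We follow $\sum_fN(\psi^{(f)})^2$ in place of $N^2$. By part 2) of Lemma~\ref{lem:free}, the instruments do not increase this sum. Theorem~\ref{thm:growth} applies to each $\psi^{(f)}$, so a gate multiplies the sum by at most~\eqref{eq:factor}. Lemma~\ref{lem:end}, applied to each $\psi^{(f)}$, shows that the final sum is at least $P(K')^s$.

In model 2), purify the initial state on Alice's side. Use the second statement of Lemma~\ref{lem:start} at the start, and part 3) of Lemma~\ref{lem:free} for each transmission from Bob.
\end{IEEEproof}

\begin{cor}\label{cor:sqrt}
\textbf{(Square-root converse)}
Let all $n$ gates in Theorem~\ref{thm:main} equal $U$, let $P>0$, and write $\kappa=\kappa(U)$ and $\ell=\ln(1/P)$. Then
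\[
a\ln M+b\ln\frac{K'}{K}\le n\,h_{a,b}(U)+14\sqrt{n\kappa\ell}+17\ell .
\]
\end{cor}
\begin{IEEEproof}
By~\eqref{eq:main}, the left side is at most $nh_{a,b}(U)+43n\kappa s+\ell/s+\ell$. If $\ell=0$, let $s\downarrow0$. Otherwise take $s=\min\{\frac1{16},\sqrt{\ell/(43n\kappa)}\}$, reading the second entry as infinite when $\kappa=0$. Then
\[
43n\kappa s+\frac{\ell}{s}\le2\sqrt{43n\kappa\ell}+16\ell,
\]
and $2\sqrt{43}<14$.
\end{IEEEproof}

\begin{cor}\label{cor:exp}
\textbf{(Exponential strong converse for gates)}
Let all $n$ gates in Theorem~\ref{thm:main} equal $U$. If $a\ln M+b\ln(K'/K)\ge n(h_{a,b}(U)+\Delta)$ with $\Delta>0$, then
\begin{equation}\label{eq:exp}
P\le\exp\left(-n\min\left\{\frac{\Delta}{34},\frac{\Delta^2}{183\,\kappa(U)}\right\}\right).
\end{equation}
Consequently, for every unitary gate, the exponential strong converse holds for each of the four capacities and capacity regions listed in section~\ref{sec:capacities}.
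\end{cor}
\begin{IEEEproof}
Take $s=\min\{\frac1{16},\Delta/(86\kappa(U))\}$ in~\eqref{eq:main}. This gives $P^{1+as}\le e^{-ns\Delta/2}$. Since $1+as\le\frac{17}{16}$, inequality~\eqref{eq:exp} follows.

The choices $(a,b)=(0,1)$ and $(a,b)=(1,0)$, in the two extended models, treat the first two capacities. A pair $(C,E)\notin\mcf{R}(U)$ violates one of the inequalities that define $\mcf{R}(U)$ by a positive amount. This treats the third.

For the fourth, consider a protocol that transmits a $D$-dimensional system from Alice to Bob while turning $\Phi_K$ into $\Phi_{K'}$. Its fidelity $P$ is the fidelity of the final state with $\Phi_D\otimes\Phi_{K'}$ when the transmitted system is one half of $\Phi_D$. Give the parties an additional copy of $\Phi_D$ and use superdense coding. Alice's encoding unitary on $\Phi_D$ can be moved, as its transpose, to Bob's half, which the protocol does not touch. Hence every message succeeds with probability exactly $P$. We obtain a $(D^2,DK,K')$-protocol, and the rates $(Q,E)$ become $(2Q,E-Q)$. So~\eqref{eq:exp} applies whenever this pair lies outside $\mcf{R}(U)$.
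\end{IEEEproof}

For a bipartite Hamiltonian $H$, define
\[
h_{a,b}(H)\defn\sup_{\theta>0}\frac{h_{a,b}(e^{-i\theta H})}{\theta}.
\]
A protocol of duration $T$ is a protocol for gates $e^{-i\theta_jH}$, for any finite sequence of times $\theta_j>0$ with sum $T$.

\begin{cor}\label{cor:ham}
\textbf{(Exponential strong converse for Hamiltonians)}
We have
\[
h_{a,b}(H)=\lim_{\theta\downarrow0}\frac{h_{a,b}(e^{-i\theta H})}{\theta}<\infty .
\]
For protocols of duration $T$, including those in the two extended models, the inequalities of Corollaries~\ref{cor:sqrt} and~\ref{cor:exp} hold with $n$, $h_{a,b}(U)$ and $\kappa(U)$ replaced by $T$, $h_{a,b}(H)$ and $\norm H_\otimes$.
\end{cor}
\begin{IEEEproof}
The norm $\norm\cdot_\otimes$ is submultiplicative, so
\begin{equation}\label{eq:kappaH}
\kappa(e^{-i\theta H})\le e^{\theta\norm H_\otimes}-1 .
\end{equation}
Put $g(\theta)=h_{a,b}(e^{-i\theta H})$. Testing~\eqref{eq:h} on an eigenvector of $H$ shows that $g\ge0$. By~\eqref{eq:coefficients} and~\eqref{eq:drift}, which hold for every unit ensemble $\zeta$, we have $g(\theta)\le8\kappa(e^{-i\theta H})$. It is also clear from~\eqref{eq:h} that $g$ is subadditive.

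Fix $\theta_0>0$ and write $\theta_0=m\theta+r$ with $0\le r<\theta$. Then $g(\theta_0)\le mg(\theta)+g(r)$. Letting $\theta\downarrow0$ gives
\[
\frac{g(\theta_0)}{\theta_0}\le\liminf_{\theta\downarrow0}\frac{g(\theta)}{\theta}\le8\norm H_\otimes .
\]
This proves the first claim.

Given a protocol of duration $T$, subdivide its gates without inserting any local operations. For every subdivision, the first sum in~\eqref{eq:main} is at most $Th_{a,b}(H)$. By~\eqref{eq:kappaH}, the upper limit of the second sum is at most $T\norm H_\otimes$ as the mesh tends to zero. The two choices of $s$ made above then give the stated inequalities.
\end{IEEEproof}

\begin{cor}\label{cor:renyi}
Let $S_\alpha(\psi)$ be the R\'enyi entropy of order $\alpha$ of either marginal of a unit vector $\psi$. For $\frac{16}{17}\le\alpha<1$, all $T\ge0$, and memories of any dimension,
\[
S_\alpha(e^{-iTH}\psi)-S_\alpha(\psi)\le T\Big(h_{0,1}(H)+43\norm H_\otimes\frac{1-\alpha}{\alpha}\Big).
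\]
\end{cor}
\begin{IEEEproof}
Take $(a,b)=(0,1)$ and $s=2t=(1-\alpha)/\alpha$. Then $p=\alpha$, and~\eqref{eq:variational} gives $N(\psi)^2=e^{sS_\alpha(\psi)}$. Apply the factor~\eqref{eq:factor} along a subdivision of $[0,T]$, and pass to the limit as in the previous proof.
\end{IEEEproof}

\begin{remark}\label{rem:noisy}
Theorem~\ref{thm:main} requires only that the gates be isometries. A noisy bipartite channel can be simulated by an isometric extension $U$ whose environment is given to Alice. In that case $h_{1,0}(U)$ is the largest increase in Bob's Holevo information that one use of the channel can cause. This quantity is therefore an exponential strong converse bound on forward classical communication over the channel, even with free entanglement and free quantum feedback. We do not claim that it is achievable for noisy channels.
\end{remark}

\section{Concluding remarks}\label{sec:conclusion}

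We have shown that the capacity formulas of~\cite{BHLS} and~\cite{Harrow} are sharp thresholds. Above them the success probability decays exponentially, and at any fixed success probability the excess is at most of order $\sqrt n$. The number of messages and the size of the memories never enter the estimates, because Lemma~\ref{lem:overlap} depends on the gate alone.

Three questions are not settled here:
\begin{itemize}
\item the strong converse for simultaneous communication in both directions, for which the capacity region is not described by~\eqref{eq:h},
\item the strong converse at the capacity of a general noisy bipartite channel, for which Remark~\ref{rem:noisy} gives only an upper bound, and
\item the exact strong converse exponents and second-order terms for gates, since we have not tried to optimize the constants.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{BHLS}
C.~H. Bennett, A.~W. Harrow, D.~W. Leung, and J.~A. Smolin, ``On the capacities of bipartite Hamiltonians and unitary gates,'' \emph{IEEE Trans. Inf. Theory}, vol.~49, no.~8, 2003. arXiv:quant-ph/0205057.

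\bibitem{Harrow}
A.~W. Harrow, ``Coherent communication of classical messages,'' \emph{Phys. Rev. Lett.}, vol.~92, 097902, 2004. arXiv:quant-ph/0307091.

\bibitem{LHL}
M.~S. Leifer, L.~Henderson, and N.~Linden, ``Optimal entanglement generation from quantum operations,'' \emph{Phys. Rev. A}, vol.~67, 012306, 2003.

\bibitem{BDW}
S.~B\"auml, S.~Das, and M.~M. Wilde, ``Fundamental limits on the capacities of bipartite quantum interactions,'' \emph{Phys. Rev. Lett.}, vol.~121, 250504, 2018.

\bibitem{Ding}
D.~Ding, S.~Khatri, Y.~Quek, P.~W. Shor, X.~Wang, and M.~M. Wilde, ``Bounding the forward classical capacity of bipartite quantum channels,'' arXiv:2010.01058, 2020.

\bibitem{VMV}
K.~Van Acoleyen, M.~Mari\"en, and F.~Verstraete, ``Entanglement rates and area laws,'' \emph{Phys. Rev. Lett.}, vol.~111, 170501, 2013.

\bibitem{Kim}
D.~Kim et al., ``Spectral small-incremental-entangling: Breaking quasi-polynomial complexity barriers in long-range interacting systems,'' arXiv:2509.12014, 2025.

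\bibitem{CT}
H.-C. Cheng and M.~Tomamichel, ``No information transmission through quantum channels above capacity,'' arXiv:2609.08998, 2026.

\bibitem{BT}
S.~Beigi and M.~Tomamichel, ``Strong converses for quantum channel capacities from blowing-up lemmata,'' arXiv:2609.11771, 2026.

\bibitem{GJL}
M.~Gao, Z.~Ji, and C.~Liu, ``Quantum channel Stein's lemma with an exponential strong converse,'' arXiv:2609.27196, 2026.

\bibitem{Arimoto}
S.~Arimoto, ``On the converse to the coding theorem for discrete memoryless channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~19, no.~3, pp.~357--359, 1973.

\bibitem{MDS}
M.~M\"uller-Lennert, F.~Dupuis, O.~Szehr, S.~Fehr, and M.~Tomamichel, ``On quantum R\'enyi entropies: A new generalization and some properties,'' \emph{J. Math. Phys.}, vol.~54, 122203, 2013.

\bibitem{Beigi}
S.~Beigi, ``Sandwiched R\'enyi divergence satisfies data processing inequality,'' \emph{J. Math. Phys.}, vol.~54, 122202, 2013.

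\bibitem{HT}
M.~Hayashi and M.~Tomamichel, ``Correlation detection and an operational interpretation of the R\'enyi mutual information,'' \emph{J. Math. Phys.}, vol.~57, 102201, 2016.

\bibitem{RW}
R.~Rochberg and G.~Weiss, ``Derivatives of analytic families of Banach spaces,'' \emph{Ann. of Math.}, vol.~118, pp.~315--347, 1983.

\bibitem{CLVV}
A.~M. Childs, D.~W. Leung, F.~Verstraete, and G.~Vidal, ``Asymptotic entanglement capacity of the Ising and anisotropic Heisenberg interactions,'' \emph{Quantum Inf. Comput.}, vol.~3, pp.~97--105, 2003.

\end{thebibliography}

\end{document}
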